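\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[final]{hyperref}
\usepackage[a4paper, centering]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}}
\def\e{\varepsilon}
\def\pscal#1#2{\left\langle#1,\,#2\right\rangle}
\def\Dinf{\Delta_{\infty}}
\def\DN{\Delta^N_{\infty}}
\def\Cut{\overline{\Sigma}}

\begin{document}

\title[Stadium-like domains via radial barriers]{Characterization of stadium-like domains via radial barriers for the infinity Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Crasta and Fragal\`a proved that Serrin's overdetermined problem for the infinity Laplacian, normalized or not, is solvable in a bounded convex domain exactly when the domain is stadium-like. We give a short proof, which uses only the definition of viscosity solution and two radial barriers. The argument does not need convexity, and it identifies all the bounded open sets in which a solution exists. We also give a self-contained proof of their companion result on $C^{1,1}$ solutions of the normalized Dirichlet problem.
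\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$ be a bounded open set, and let $L$ stand either for the infinity Laplacian $\Dinf$ or for the normalized operator $\DN$. We ask for which $\Omega$ there is a constant $c$ such that the problem
\begin{equation}\label{f:s}
\begin{cases}
-Lu=1 &\text{in } \Omega,\\
u=0 &\text{on } \partial\Omega,\\
|\nabla u|=c &\text{on } \partial\Omega
\end{cases}
\end{equation}
has a solution.

For the Laplacian the answer is Serrin's theorem \cite{Se}. Problem \eqref{f:s} was introduced by Buttazzo and Kawohl \cite{BK}, who looked for solutions depending only on the distance from the boundary, the so-called web functions. They showed that, in a smooth domain, such a solution exists when the cut locus and the high ridge coincide, and only then. For $\Dinf$, a $P$-function was introduced in \cite{FGK}, and Crasta and Fragal\`a removed the smoothness assumptions from the study of web solutions in \cite{CFc}. They then treated general solutions in convex domains, first under additional geometric hypotheses \cite{CFd}, and finally for all convex domains and both operators \cite{CF}. The non-convex case is posed as an open problem in \cite{CFc, CF}.

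The proof in \cite{CF} is the only one we know. It combines the comparison principle, power concavity and interior $C^1$ regularity of the solution, monotonicity of a $P$-function along the gradient flows of supremal convolutions, uniqueness for a Hamilton--Jacobi equation, and the classification of web solutions.

The proof of the characterization given here needs none of these tools. Let $\rho$ be the inradius of $\Omega$. A radial barrier \emph{centred at a boundary point} $y$ bounds $|\nabla u(y)|$ in terms of the maximum of $u$ on $\overline B_\rho(y)$. The Neumann condition then forces this ball to contain a global maximum point of $u$, which is the centre of a largest ball inscribed in $\Omega$. So a largest inscribed ball touches $\partial\Omega$ at $y$, and the geometric conclusion follows. The results are the following.

\begin{itemize}
\item[--] Theorem \ref{t:convex} is the main result of \cite{CF} (Theorems 2 and 3 there). The two operators are treated at the same time.

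\smallskip
\item[--] Theorem \ref{t:general} is what the argument actually proves. It characterizes the arbitrary bounded open sets in which \eqref{f:s} is solvable, and so answers the open problem above.

\smallskip
\item[--] Theorem \ref{t:11} is the companion result \cite[Theorem 4]{CF} on $C^{1,1}$ regularity. It is not needed for the other two, and it is the only one whose necessity part uses convexity.
\end{itemize}

Comparison with radial functions is a classical device for these operators. It goes back to the comparison with cones of \cite{CEG}; see \cite{LW1, LW2, AS} for inhomogeneous equations, and \cite{CGM} for overdetermined problems with non-constant Neumann data. The bounds \eqref{f:two} below, and their use to compute $c$, are essentially those of \cite{CF}, where they come from the comparison principle. The check that the web function is a solution follows \cite{CFc, CF}. What is new is Step~2 in the proof of Theorem \ref{t:general}, which replaces the rest of the machinery. The sources of the proof of Theorem \ref{t:11} are indicated in Section \ref{sec11}.

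Section \ref{secprel} fixes the notation. Section \ref{secmain} contains the statements, and derives Theorems \ref{t:convex} and \ref{t:general} from three elementary facts, which are proved in Section \ref{secapp}. Section \ref{sec11} deals with Theorem \ref{t:11}.

\section{Preliminaries}\label{secprel}

For a function $\varphi$ of class $C^2$ one sets
\[
\Dinf\varphi:=\pscal{\nabla^2\varphi\,\nabla\varphi}{\nabla\varphi},
\qquad
\DN\varphi:=|\nabla\varphi|^{-2}\Dinf\varphi\quad\text{where }\nabla\varphi\neq0 .
\]
A continuous function $u$ is a \emph{viscosity solution} of $-Lu=1$ in $\Omega$ if, for every $x\in\Omega$ and every $\varphi$ of class $C^2$ near $x$,
\begin{itemize}
\item[--] $-L\varphi(x)\le1$ whenever $u-\varphi$ has a local maximum at $x$;
\item[--] $-L\varphi(x)\ge1$ whenever $u-\varphi$ has a local minimum at $x$.
\end{itemize}
If $\nabla\varphi(x)=0$, then $\DN\varphi(x)$ means the largest eigenvalue of $\nabla^2\varphi(x)$ in the first condition, and the smallest one in the second. A solution of the Dirichlet problem
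\begin{equation}\label{f:d}
\begin{cases}
-Lu=1 &\text{in } \Omega,\\
u=0 &\text{on } \partial\Omega
\end{cases}
\end{equation}
is a viscosity solution $u\in C(\overline\Omega)$ vanishing on $\partial\Omega$. It is known to exist and to be unique \cite{LW1, PSSW, LW2}, but the proofs below do not rely on this. We write $u\in C^1(\overline\Omega)$ if $u\in C^1(\Omega)$ and both $u$ and $\nabla u$ extend continuously to $\overline\Omega$.

For $x\in\overline\Omega$ let
\[
d(x):=\operatorname{dist}(x,\partial\Omega),\qquad
\rho:=\max_{\overline\Omega}d,\qquad
M:=\{d=\rho\},\qquad
\delta(x):=\operatorname{dist}(x,M).
\]
The set $M$ is the \emph{high ridge}. The \emph{cut locus} $\Cut$ is the closure of the set $\Sigma$ of points of $\Omega$ where $d$ is not differentiable. Since $d$ is $1$-Lipschitz,
\begin{equation}\label{f:tri}
d+\delta\ge\rho\qquad\text{in }\overline\Omega .
\end{equation}

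The operator enters only through the profile
\[
G(t):=\frac{(3t)^{4/3}}{4}\quad\text{if }L=\Dinf,
\qquad
G(t):=\frac{t^2}{2}\quad\text{if }L=\DN
\qquad(t\ge0).
\]
In both cases $G$ and $G'$ are strictly increasing and vanish at $0$. For $t>0$ we have $(G')^2G''=1$ in the first case and $G''=1$ in the second. On a radial function $f(|x-z|)$, at points $x\ne z$ where $f'\neq0$, the two operators reduce to $(f')^2f''$ and $f''$. Hence
\begin{equation}\label{f:rad}
f'=G'\circ h\ \text{ with } h>0
\quad\Longrightarrow\quad
L\big[f(|x-z|)\big]=h'(|x-z|)\quad\text{for }x\neq z .
\end{equation}
Finally, we consider the web function
\[
\phi(x):=G(\rho)-G\big(\rho-d(x)\big).
\]

\section{Results}\label{secmain}

{\it In all statements $\Omega$ is a non-empty bounded open subset of $\R^n$ and, unless otherwise specified, $L$ is either of the two operators.}

\begin{definition}[\cite{CF}]
A convex $\Omega$ is \emph{stadium-like} if $\Cut=M$.
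\end{definition}

\begin{theorem}\label{t:convex}
Let $\Omega$ be convex. Problem \eqref{f:s} has a solution $u\in C^1(\overline\Omega)$, for some constant $c$, if and only if $\Omega$ is stadium-like. In this case $u=\phi$ and $c=G'(\rho)$.
\end{theorem}

\begin{theorem}\label{t:general}
Problem \eqref{f:s} has a solution $u\in C^1(\overline\Omega)$, for some constant $c$, if and only if $\Cut=M$ and every point of $\partial\Omega$ has a unique nearest point in $M$. In this case $u=\phi$ and $c=G'(\rho)$.
\end{theorem}

\begin{theorem}\label{t:11}
Let $\Omega$ be convex and $L=\DN$. If the solution $u$ of \eqref{f:d} belongs to $C^{1,1}_{\rm loc}(\Omega)$, then $\Omega$ is stadium-like. Conversely, if $\Omega$ is stadium-like, then $u=\phi$ and $\nabla u$ is Lipschitz on $\Omega$.
\end{theorem}

\begin{remark}
Explicitly, $c=(3\rho)^{1/3}$ for $\Dinf$ and $c=\rho$ for $\DN$. The relation $c=\rho$ printed in \cite[Theorem 2]{CF} for $\Dinf$ should be read as $c=(3\rho)^{1/3}$, in agreement with \cite{BK, CFc}.
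\end{remark}

\begin{remark}
The second condition in Theorem \ref{t:general} cannot be dropped. For the punctured ball $B_2(0)\setminus\{0\}$ we have $\Cut=M=\partial B_1(0)$, but $\nabla\phi$ has no limit at the origin.
\end{remark}

The proof rests on three facts. The first contains everything we need to know about solutions.

\begin{proposition}\label{p:bar}
Let $u$ be a solution of \eqref{f:d}. Then $u$ has no local minimum in $\Omega$, so that $u>0$ in $\Omega$. Moreover:
\begin{itemize}
\item[(i)] if $y\in\partial\Omega$, $r>0$ and $u\le G(r)$ on $\overline\Omega\cap\overline B_r(y)$, then
\[
u(x)\le G(r)-G\big(r-|x-y|\big)\qquad\forall x\in\overline\Omega\cap\overline B_r(y);
\]
\item[(ii)] we have
\begin{equation}\label{f:two}
G(\rho)-G(\delta)\le u\le G(\rho)-G(\rho-d)\qquad\text{in }\overline\Omega .
\end{equation}
In particular, the maximum of $u$ is $G(\rho)$, and it is attained exactly on $M$.
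\end{itemize}
\end{proposition}

The second says that the geometric condition is the equality case of \eqref{f:tri}.

\begin{lemma}\label{l:geo}
We have $\Cut=M$ if and only if $d+\delta=\rho$ in $\Omega$. In this case every $x\in\Omega$ has a unique nearest point $\pi(x)$ in $M$, and $\nabla d(x)=(\pi(x)-x)/\delta(x)$ for $x\in\Omega\setminus M$.
\end{lemma}

In that case the two bounds in \eqref{f:two} agree, and their common value is a solution.

\begin{proposition}\label{p:web}
If $\Cut=M$, then $\phi=G(\rho)-G(\delta)$ is the unique solution of \eqref{f:d}. It is differentiable in $\Omega$, with
\begin{equation}\label{f:grad}
\nabla\phi(x)=G'(\delta(x))\,\frac{\pi(x)-x}{\delta(x)}\quad\text{in }\Omega\setminus M,
\qquad
\nabla\phi=0\quad\text{on }M .
\end{equation}
\end{proposition}

\smallskip
{\bf Proof of Theorem \ref{t:general}.}
Let $u\in C^1(\overline\Omega)$ solve \eqref{f:s}. We first observe that, if $x\in\Omega$ and $y$ is a point of $\partial\Omega$ nearest to $x$, then
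\begin{equation}\label{f:normal}
\nabla u(y)=c\,\nu
\quad\text{and}\quad
c=\lim_{t\to0^+}\frac{u(y+t\nu)}{t},
\qquad\text{where }\nu:=\frac{x-y}{|x-y|}.
\end{equation}
Indeed, if $\pscal{e}{\nu}>0$, then $y+te\in B_{d(x)}(x)\subset\Omega$ for small $t>0$, and so
$\pscal{\nabla u(y)}{e}=\lim_{t\to0^+}u(y+te)/t\ge0$. Thus $\nabla u(y)$ is a non-negative multiple of $\nu$, and its length is $c$.

\smallskip
{\it Step 1: $c=G'(\rho)$.}
Take $x\in M$ in \eqref{f:normal}. At the point $y+t\nu$, with $0\le t\le\rho$, we have $d=t$ and $\delta=\rho-t$. By \eqref{f:two}, $u(y+t\nu)=G(\rho)-G(\rho-t)$, whence $c=G'(\rho)>0$.

\smallskip
{\it Step 2: $d+\delta=\rho$.}
Take now any $x\in\Omega$, with $y$ and $\nu$ as in \eqref{f:normal}, and define $r\in(0,\rho]$ by
\[
G(r)=\max\big\{u(z)\ :\ z\in\overline\Omega\cap\overline B_\rho(y)\big\}.
\]
Since $r\le\rho$, Proposition \ref{p:bar}(i) applies and gives $u(y+t\nu)\le G(r)-G(r-t)$ for small $t>0$. Hence $G'(\rho)=c\le G'(r)$, and therefore $r=\rho$. By Proposition \ref{p:bar}(ii), this means that $\overline B_\rho(y)$ contains a point $p\in M$.

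Since $|p-y|\le\rho=d(p)$, the point $y$ is a nearest boundary point for $p$ as well. Applying \eqref{f:normal} to $p$ we get $p=y+\rho\nu$. So $x$ lies on the segment $[y,p]$, and $d(x)+\delta(x)\le\rho$. By \eqref{f:tri} equality holds.

\smallskip
{\it Step 3: conclusion.}
By Lemma \ref{l:geo} we have $\Cut=M$, and by \eqref{f:two} we have $u=\phi$. By continuity $\delta=\rho$ on $\partial\Omega$. So, if $p$ is a point of $M$ nearest to $y\in\partial\Omega$, then $|p-y|=d(p)$, and \eqref{f:normal} gives $p=y+\rho\nabla u(y)/c$. Thus $p$ is unique.

\smallskip
Conversely, assume the two geometric conditions. The projection $\pi$ onto the compact set $M$ is then single-valued on $\overline\Omega$, hence continuous there. By Proposition \ref{p:web}, $\phi$ solves \eqref{f:d} and belongs to $C^1(\overline\Omega)$. On $\partial\Omega$ we have $\delta=\rho$, so $|\nabla\phi|=G'(\rho)$. \qed

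\bigskip
{\bf Proof of Theorem \ref{t:convex}.}
If $\Omega$ is convex, so is $M=\{p: B_\rho(p)\subset\Omega\}$. Nearest points in $M$ are then unique, and Theorem \ref{t:general} applies. \qed

\medskip
For a stadium-like domain, $\phi=G(\rho)-G(\operatorname{dist}(\cdot,M))$ is even the restriction of a function in $C^1(\R^n)$. So Theorem \ref{t:convex} does not depend on which of the usual definitions of $C^1(\overline\Omega)$ is adopted.

\section{Proofs of intermediate results}\label{secapp}

\subsection{Proof of Proposition \ref{p:bar}}
At a local minimum of $u$ in $\Omega$, a constant test function would give $0\ge1$. This proves the first assertion.

\smallskip
(i) Let $\psi(x):=G(r)-G(r-|x-y|)$ and $\theta>1$. On the compact set $\overline\Omega\cap\overline B_r(y)$, the function $u-\theta\psi$ is non-positive at the points of $\partial\Omega$ and at those of $\partial B_r(y)$. A positive maximum would therefore be attained in $\Omega\cap B_r(y)$. There $\psi$ is smooth, $\nabla\psi\ne0$, and $-L\psi=1$ by \eqref{f:rad} with $h(t)=r-t$. Hence $-L(\theta\psi)\ge\theta>1$, against the definition of solution. So $u\le\theta\psi$, and we let $\theta\to1$.

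\smallskip
(ii) Let $p\in M$. We compare $u$ with $G(\rho)-G(|x-p|)$, after rounding off the vertex. For $\e>0$ and $t\ge0$ set
\[
h(t):=\frac{t^3}{(t+\e)^2},\qquad G_\e(t):=\int_0^tG'(h(s))\,ds,
\qquad\text{so that}\quad h'(t)=\frac{t^3+3\e t^2}{(t+\e)^3}<1 .
\]
According to the operator, $G_\e'(t)$ equals $3^{1/3}t(t+\e)^{-2/3}$ or $h(t)$. It is smooth on $[0,+\infty)$ and vanishes at $0$, so $\psi(x):=G_\e(\rho)-G_\e(|x-p|)$ is of class $C^2$. By \eqref{f:rad}, $-L\psi<1$ for $x\neq p$. The same holds at $p$, where $\nabla\psi=0$ and, in the normalized case, also $\nabla^2\psi=0$. Hence $u-\psi$ has no local minimum in $B_\rho(p)$. Being non-negative on $\partial B_\rho(p)$, it is non-negative in the ball. As $\e\to0$ we obtain
\[
u(x)\ge G(\rho)-G(|x-p|)\qquad\forall x\in\overline B_\rho(p).
\]
This gives the first inequality in \eqref{f:two} where $\delta\le\rho$. Elsewhere it is trivial.

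It follows that $\max u=G(R)$ for some $R\ge\rho$. Given $x\in\overline\Omega$, apply (i) with $r=R$ and with $y$ a boundary point nearest to $x$. We get
\[
u(x)\le G(R)-G\big(R-d(x)\big).
\]
At a maximum point of $u$ this forces $d(x)=R$. So $R=\rho$, and the second inequality in \eqref{f:two} is proved. \qed

\subsection{Proof of Lemma \ref{l:geo}}
The function $d$ decreases at unit rate towards a nearest boundary point, so $|\nabla d|=1$ in $\Omega\setminus\Sigma$. In particular $M\subset\Sigma$.

Assume $\Cut=M$. Fix $x\in\Omega$ and $\theta\in(0,1)$, and let $z$ maximize $d(z)-\theta|z-x|$ over $\overline\Omega$. Then $d(z)\ge d(x)>0$, so $z\in\Omega$. If $d$ were differentiable at $z$, we would have $|\nabla d(z)|\le\theta<1$. Thus $z\in\Sigma\subset M$, and
\[
d(x)\le d(z)-\theta|z-x|\le\rho-\theta\,\delta(x).
\]
Letting $\theta\to1$ and recalling \eqref{f:tri}, we get $d(x)+\delta(x)=\rho$.

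Assume $d+\delta=\rho$. Let $x\in\Omega\setminus M$, and let $y\in\partial\Omega$ and $p\in M$ be nearest points to $x$. Then
\[
\rho-|z-p|\le d(z)\le|z-y|\qquad\forall z\in\Omega,
\]
with equalities at $z=x$. Both bounds are smooth near $x$, so $d$ is differentiable at $x$ and $\nabla d(x)=(p-x)/\delta(x)$. This shows that $p$ is unique and that $\Sigma= M$. Since $M$ is closed, $\Cut=M$. \qed

\subsection{Proof of Proposition \ref{p:web}}
Lemma \ref{l:geo} gives $\phi=G(\rho)-G(\delta)$ and the first formula in \eqref{f:grad}. The second holds because $G'(0)=0$. Uniqueness follows from \eqref{f:two}, and $\phi=0$ on $\partial\Omega$, so it remains to check the equation.

Let $x\in\Omega$, let $p:=\pi(x)$, and let $y$ be a boundary point nearest to $x$. Since $|p-y|\ge\rho=d(x)+\delta(x)$, the segment $[y,p]$ has length $\rho$ and contains $x$. With $\nu:=(p-y)/\rho$ we have
\begin{equation}\label{f:ray}
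\phi(p-s\nu)=G(\rho)-G(s)\qquad\forall s\in[0,\rho].
\end{equation}
Let $\varphi$ be of class $C^2$, and let $\phi-\varphi$ have a local maximum (resp.\ minimum) at $x$.

If $x\notin M$, then $\nabla\varphi(x)=G'(\delta(x))\nu\ne0$. By \eqref{f:ray}, $-\pscal{\nabla^2\varphi(x)\nu}{\nu}$ is at most (resp.\ at least) $G''(\delta(x))$. This says precisely that $-L\varphi(x)\le1$ (resp.\ $\ge1$).

If $x\in M$, then $\nabla\varphi(x)=0$. For $\DN$, \eqref{f:ray} shows that $-\pscal{\nabla^2\varphi(x)\nu}{\nu}\le1$ (resp.\ $\ge1$), which implies the required bound on the largest (resp.\ smallest) eigenvalue. For $\Dinf$, the inequality $-\Dinf\varphi(x)=0\le1$ is trivial, and a minimum is excluded by \eqref{f:ray}, because $G(s)/s^2\to+\infty$ as $s\to0^+$. \qed

\section{Proof of Theorem \ref{t:11}}\label{sec11}

Here $\Omega$ is convex and $L=\DN$. If $\Omega$ is stadium-like, Proposition \ref{p:web} gives $u=\phi$ and $\nabla u(x)=\pi(x)-x$. This is Lipschitz, since $M$ is convex.

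Assume from now on that $u\in C^{1,1}_{\rm loc}(\Omega)$. By Rademacher's theorem $u$ is twice differentiable almost everywhere, and testing the equation at such points gives
\begin{equation}\label{f:ae}
\pscal{\nabla^2u\,\nabla u}{\nabla u}=-|\nabla u|^2\qquad\text{a.e.\ in }\Omega .
\end{equation}

We need to know that $u$ has no critical points outside $M$. This follows from the next lemma, which holds without any regularity assumption by \cite[Theorem 6]{CFe}. For $C^{1,1}$ solutions there is a short direct proof. It combines Korevaar's concavity maximum principle \cite{Ko} with a translation argument in the spirit of Barles and Busca \cite{BB}.

\begin{lemma}\label{l:conc}
The function $w:=\sqrt{2u}$ is concave in $\Omega$.
\end{lemma}

\begin{proof}
Let $x\in\Omega$ and $\nabla w(x)=q\nu$, with $q>0$ and $|\nu|=1$. By \eqref{f:ae}, $\pscal{\nabla^2u(z)\nu}{\nu}=-1+O(|z-x|)$ for a.e.\ $z$ near $x$. Integrate twice along almost every line parallel to $\nu$, and let these lines tend to the one through $x$. This gives $u(x+s\nu)=u(x)+s|\nabla u(x)|-s^2/2+O(|s|^3)$, that is,
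\begin{equation}\label{f:exp}
w(x+s\nu)=w(x)+qs-\frac{1+q^2}{2w(x)}\,s^2+O(|s|^3).
\end{equation}

Extend $w$ by zero outside $\Omega$, and for $e\in\R^n$ set
\[
F_e(x,y):=\frac{w(x)+w(y)}{2}-w\Big(\frac{x+y}{2}+e\Big),
\qquad
m(e):=\max_{\overline\Omega\times\overline\Omega}F_e .
\]
Suppose by contradiction that $m(0)>0$. If $(x,y)$ maximizes $F_0$, at least one of $x,y$ lies in $\Omega$, and by convexity so does their midpoint. By compactness there are $\eta>0$ and a compact set $K\subset\Omega$ with the following property: if $|e|<\eta$, then $m(e)>0$ and, for every maximizer $(x,y)$ of $F_e$, the point $z:=\frac{x+y}{2}+e$ satisfies $B_{2\eta}(z)\subset K$.

We claim that $\nabla w(z)=0$ for every such $z$. Otherwise write $\nabla w(z)=q\nu$ as above, and put $a:=\frac{w(x)+w(y)}{2}$ and $b:=w(z)$, so that $a>b>0$. By maximality, $\nabla w=q\nu$ at whichever of $x,y$ lie in $\Omega$. Move $x$ by $s\,w(x)\nu$ and $y$ by $s\,w(y)\nu$. A point on $\partial\Omega$ does not move, and $z$ moves by $sa\nu$. By \eqref{f:exp},
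\[
F_e\big(x+s\,w(x)\nu,\ y+s\,w(y)\nu\big)
=m(e)+\frac{1+q^2}{2}\Big(\frac{a^2}{b}-a\Big)s^2+O(|s|^3).
\]
This exceeds $m(e)$ for small $s\neq0$, and the claim is proved.

Let $|e|,|e'|<\eta$. Evaluating $F_{e'}$ at a maximizer of $F_e$, we find
\begin{equation}\label{f:m}
m(e')\ge m(e)+w(z)-w(z+e'-e)\ge m(e)-C|e'-e|^2,
\end{equation}
where $C$ depends only on the Lipschitz constant of $\nabla w$ on $K$. Exchanging $e$ and $e'$, we see that $m$ has zero differential, so it is constant on $B_\eta(0)$. The first inequality in \eqref{f:m}, with $e=0$, now shows that $z$ is a local minimum of $w$. This contradicts Proposition \ref{p:bar}. So $w$ is midpoint concave and, being continuous, concave.
\end{proof}

We conclude with a gradient flow argument, as in \cite{CF}; see also \cite[Remark 2.1]{BK}. We only need the length of the flow lines, so Theorem \ref{t:convex} is not used.

Let $\mu:=\rho^2/2$. By Proposition \ref{p:bar}, $\Omega\setminus M=\{0<u<\mu\}$. By Lemma \ref{l:conc}, $\nabla u\neq0$ on this set, so the field $V:=\nabla u/|\nabla u|^2$ is locally Lipschitz there. The function $u$ grows at unit rate along its integral curves, and the sets $\{a\le u\le b\}$ with $0<a<b<\mu$ are compact. Hence every $x\in\Omega\setminus M$ lies on an integral curve $\gamma\colon(0,\mu)\to\Omega\setminus M$ with $u(\gamma(t))=t$.

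The function $P:=\frac12|\nabla u|^2+u$ is locally Lipschitz, and $\pscal{\nabla P}{V}=0$ almost everywhere by \eqref{f:ae}. The local flow maps of $V$ are bi-Lipschitz, so they preserve null sets. By Fubini's theorem, $P$ is constant along the local flow for almost every initial point, and then for every initial point by continuity. In particular $P$ is constant along $\gamma$.

Since $P(\gamma(t))\ge t$ for every $t<\mu$, this constant is at least $\mu$. Thus $|\nabla u(\gamma(t))|^2\ge2(\mu-t)$, and
\[
\operatorname{length}(\gamma)=\int_0^\mu\frac{dt}{|\nabla u(\gamma(t))|}
\le\int_0^\mu\frac{dt}{\sqrt{2(\mu-t)}}=\rho .
\]
The curve $\gamma$ therefore has two endpoints, at which $u=0$ and $u=\mu$. So it joins $\partial\Omega$ to $M$ passing through $x$, and $d(x)+\delta(x)\le\rho$. By \eqref{f:tri} and Lemma \ref{l:geo}, $\Omega$ is stadium-like. \qed

\end{document}
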